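# The sharp bound for the rank of an A-hypergeometric system

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge 3$, we prove that the holonomic rank of an $A$-hypergeometric system with $d$ Euler equations is strictly less than $\binom{d-1}{\lfloor (d-1)/2\rfloor}\operatorname{vol}(A)$, and that this constant is best possible. The best constant previously known in general was $4^{d+1}$, and the optimal one was unknown for every $d\geq 4$. It follows that the supremum of $(\operatorname{rank}/\operatorname{vol})^{1/d}$ is $2$, which solves a problem of Berkesch and Fernández-Fernández. We also find the optimal constant in each codimension of the parameter space, and the asymptotically optimal constant for homogeneous systems.

## 1. Introduction

Let $A$ be an integer $d\times n$ matrix with columns $a_1,\dots,a_n$ and $\mathbb ZA=\mathbb Z^d$. Let $D$ be the Weyl algebra in $x_1,\dots,x_n$, and put
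$$I_A=\langle\partial^v-\partial^{v'}: v,v'\in\mathbb N^n,\ Av=Av'\rangle,\qquad E_i=\sum_j a_{ij}x_j\partial_j ,$$
where $0\in\mathbb N$. For $\beta\in\mathbb C^d$, the $A$-hypergeometric system is
$$M_A(\beta)=D\Big/\Big(DI_A+\sum_iD(E_i-\beta_i)\Big).$$
Its *rank* is $\dim_{\mathbb C(x)}\mathbb C(x)\otimes_{\mathbb C[x]}M_A(\beta)$. This equals the dimension of the space of holomorphic solutions near a generic point [SST, §1.4].

Let $\Delta_A=\operatorname{conv}(0,a_1,\dots,a_n)$, and let $\operatorname{vol}(A)$ be $d!$ times its Euclidean volume. We call $A$ *homogeneous* if its columns lie on an affine hyperplane missing the origin. We assume that the columns are distinct and nonzero, which loses nothing (see §2).

### Previous results

The rank equals $\operatorname{vol}(A)$ for generic $\beta$ [GKZ, Ado]. For pointed $\mathbb NA$, it is larger for some $\beta$ exactly when $\mathbb C[\mathbb NA]$ is not Cohen–Macaulay [MMW]. Berkesch [Ber] gave a combinatorial formula for the rank, but its alternating signs make it hard to estimate. The following was known about the ratio $\operatorname{rank}/\operatorname{vol}$.

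* Saito, Sturmfels and Takayama proved that it is at most $4^d$ for homogeneous $A$ [SST, Cor. 4.1.2]. They remarked that this is probably far from optimal. Berkesch, Forsgård and Matusevich deduced the bound $4^{d+1}$ in general [BFM, Cor. 6.2].
* For $d=2$, the sharp bound $\operatorname{rank}\le\operatorname{vol}+1$ goes back to Cattani, D'Andrea and Dickenstein [CDD].
* Fernández-Fernández showed that the ratio can grow exponentially in $d$ [Fer].
* Berkesch and Fernández-Fernández proved that $d-1$ is the sharp constant for the special class of "simple" parameters [BF1]. They also proved that $2$ is the sharp constant for all parameters when $d=3$ [BF2].

The introduction of [BF1] poses the problem of finding the supremum of $(\operatorname{rank}/\operatorname{vol})^{1/d}$ over all $A$ and $\beta$ with $d\geq 3$. The examples there give the lower bound $4^{1/5}\approx1.32$.

### New results

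Write
$$W_m=\binom{m}{\lfloor m/2\rfloor}.$$
We will use that $W_m\le W_{m+1}\le 2W_m$.

**Theorem A.** *For all $A$ and $\beta$,*
$$\operatorname{rank}M_A(\beta)\le W_{d-1}\operatorname{vol}(A)-(W_{d-1}-1)(n-d+1)+(W_d-W_{d-1}).\tag{1}$$
*For each $d\ge3$,*
$$\sup_{A,\beta}\frac{\operatorname{rank}M_A(\beta)}{\operatorname{vol}(A)}=W_{d-1},$$
*and the supremum is not attained. It is approached at $\beta=0$ by matrices with nonnegative entries and $2d-1$ columns.*

The table compares this with the earlier bounds on the supremum.

| $d$ | 3 | 4 | 5 | 6 | 10 |
|---|---|---|---|---|---|
| lower bound from [BF1] and direct sums | 2 | 3 | 4 | 5 | 16 |
| **exact value** | **2** | **3** | **6** | **10** | **126** |
| upper bound from [BF2], [BFM] | 2 | $4^5$ | $4^6$ | $4^7$ | $4^{11}$ |

Since $2^{d-1}/d\le W_{d-1}\le 2^{d-1}$, Theorem A solves the problem of [BF1].

**Corollary.** *The supremum of $(\operatorname{rank}M_A(\beta)/\operatorname{vol}(A))^{1/d}$ over all $d\ge3$, $A$ and $\beta$ is $2$.*

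The next theorem shows that large ratios occur only in high codimension.

**Theorem B.** *Let $1\le c\le d-1$. Let $Z_c$ be the union of the sets $\mathbb Z^d+\mathbb C\sigma$, where $\sigma$ runs over the sets of at most $d-c-1$ columns of $A$. If $\beta\notin Z_c$, then*
$$\operatorname{rank}M_A(\beta)\le W_c\operatorname{vol}(A)-(W_c-1)(n-d+1).$$
*Conversely, for every $\varepsilon>0$ there is a matrix $A$ with $d$ rows such that $\operatorname{rank}M_A(\beta)>(W_c-\varepsilon)\operatorname{vol}(A)$ for all $\beta$ in a linear subspace of codimension $c$.*

The cases $c=1$ and $c=2$ recover the codimension bounds of [MMW, Porism 9.5] and [BF1].

**Theorem C.** *Let $A$ be homogeneous with $d\geq3$, and let $f_0$ be the number of vertices of $\operatorname{conv}(A)$. Then*
$$\operatorname{rank}M_A(\beta)\le W_{d-2}\,(\operatorname{vol}(A)+d-1)+f_0-d+1 .\tag{2}$$
*Consequently $\operatorname{rank}M_A(\beta)\le W_{d-2}\operatorname{vol}(A)+O_d(\operatorname{vol}(A)^{1-2/d})$. The coefficient $W_{d-2}$ in this estimate is best possible.*

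The upper bounds do not require $\mathbb NA$ to be pointed. We do not determine the exact supremum of the ratio over homogeneous matrices alone. It lies between $W_{d-2}$ and $W_{d-1}$, and small volumes can matter: for $d=3$ the ratio $7/5$ occurs [MW].

### Method

The method is related to an idea of Schulze and Walther [SW, §§3 and 5]. They view $M_A(\beta)$ as the Euler–Koszul homology of $\mathbb C[\mathbb NA]$. In that setting a contiguity map $\partial_j$ is invertible unless the parameter meets an explicit wall, and iterating contiguity maps computes a localization. They use this to decide when no wall is met.

We use an elementary recurrence with similar walls to count what survives when walls are met. For a monomial ideal in a polynomial ring, only the minimal sets of crossed walls contribute, and each contributes at most one dimension. These sets form an antichain, so Sperner's theorem bounds their number (§4). A degeneration reduces $\mathbb C[\mathbb NA]$ to exactly $\operatorname{vol}(A)$ such ideals (§§3 and 5).

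For the lower bound (§7), we split solutions into residue classes along a cyclic cover, as in [SW, §4]. We arrange that almost every class carries a largest possible antichain.

The degeneration combines Gröbner deformation, in the spirit of [SST], with the Newton filtration used in [Ado]. The antichains are related to the minimal negative supports of [SST, §3.4] and the ranking lattices of [Ber].

## 2. A presentation of the rank

We have $D/DI_A=\mathbb C[x]\otimes\mathbb C[\mathbb NA]$, where $\partial^v$ corresponds to $t^{Av}$. The left ideal $D(E_i-\beta_i)$ is spanned over $\mathbb C[x]$ by the elements
$$\partial^v(E_i-\beta_i)=(E_i+(Av)_i-\beta_i)\,\partial^v .$$
Hence $\operatorname{rank}M_A(\beta)$ is the dimension of the $\mathbb C(x)$-vector space with generators $t^u$, for $u\in\mathbb NA$, and relations
$$\lambda(u-\beta)\,t^u+\sum_{j=1}^n\lambda(a_j)\,x_j\,t^{u+a_j}=0\qquad(u\in\mathbb NA,\ \lambda\in(\mathbb C^d)^*).\tag{3}$$
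This is the generic fibre of the zeroth Euler–Koszul homology.

A zero column contributes nothing to (3). Repeating a column replaces $x_j$ by a sum of two indeterminates, which amounts to a field extension. So neither operation changes the rank or the volume.

## 3. A decomposition into vol(A) cells

We identify sets of columns with their index sets. Let $C=\mathbb R_{\ge0}A$. For $w\in\mathbb Q_{>0}^n$, put
$$\Pi=\{\ell\in(\mathbb R^d)^*:\ell(a_j)\le w_j\text{ for all }j\}.$$
Take $w$ generic. Then at each vertex of $\Pi$ exactly $d$ of the inequalities are tight. They are indexed by a basis $\tau\subseteq A$ of $\mathbb R^d$. We denote the vertex by $\ell_\tau$ and the set of these bases by $\mathcal T$. The normal cones $C_\tau=\mathbb R_{\ge0}\tau$ triangulate $C$. For $u\in C$, put
$$\psi(u)=\max_{\tau\in\mathcal T}\ell_\tau(u).$$
Then $\ell_\tau(u)=\psi(u)$ if and only if $u\in C_\tau$.

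Let $h_\tau$ be the linear form equal to $1$ on $\tau$. We require that
$$h_\tau(a_j)\le1\qquad\text{for all }\tau\in\mathcal T\text{ and all }j.\tag{4}$$
This holds for every generic $w$ close to $(1,\dots,1)$, because a basis violating (4) does not define a point of $\Pi$ for such $w$. If $A$ is homogeneous, it holds for every generic $w$. Finally, we rescale $w$ so that $w$ and all $\ell_\tau$ are integral. This does not change $\mathcal T$.

By (4), $\Delta_A\cap C_\tau=\operatorname{conv}(0,\tau)$. Therefore
$$\operatorname{vol}(A)=\sum_{\tau\in\mathcal T}|\det\tau|.\tag{5}$$

We now use the standard half-open decomposition given by a line shelling. Choose $q$ in the interior of $C$ such that the numbers $\ell_\tau(q)$ are distinct. List $\mathcal T$ as $\tau_1,\tau_2,\dots$ in decreasing order of $\ell_\tau(q)$, and put
$$C_i^\circ=C_{\tau_i}\setminus\bigcup_{l<i}C_{\tau_l}.$$
When a basis $\tau$ is understood, $(a_j^*)_{j\in\tau}$ denotes its dual basis. Let $R_i=\{j\in\tau_i:a_j^*(q)<0\}$.

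**Lemma 1.** $C_i^\circ=\{u\in C_{\tau_i}: a_j^*(u)>0\text{ for all }j\in R_i\}$.

*Proof.* Let $\tau=\tau_i$, let $u\in C_\tau$, and let $S=\{j\in\tau:a_j^*(u)>0\}$. The function $\ell\mapsto \ell(u)$ attains its maximum over $\Pi$ on the face
$$\Pi^S=\{\ell\in\Pi:\ell(a_j)=w_j\text{ for }j\in S\}.$$
So $u\in C_{\tau'}$ if and only if $\ell_{\tau'}$ is a vertex of $\Pi^S$.

The function $\ell\mapsto\ell(q)$ is bounded above on $\Pi$, so its maximum on $\Pi^S$ is attained at a vertex. Thus $u\in C_i^\circ$ if and only if $\ell_\tau$ maximizes it on $\Pi^S$. The tangent cone of $\Pi^S$ at $\ell_\tau$ is generated by the $-a_j^*$ with $j\in\tau\setminus S$. The condition is therefore that $a_j^*(q)\ge0$ for all $j\in\tau\setminus S$, which says $R_i\subseteq S$. ∎

By Lemma 1, $\mathbb Z^d\cap C_i^\circ$ is the disjoint union of the sets $P=p+\mathbb N\tau_i$, where $p$ runs over the $|\det\tau_i|$ lattice points satisfying
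$$0<a_j^*(p)\le1\quad(j\in R_i),\qquad 0\le a_j^*(p)<1\quad(j\in\tau_i\setminus R_i).$$
We call $P$ a *cell*, with *apex* $p$ and *basis* $\tau_i$. The cells partition $\mathbb Z^d\cap C$, and by (5) there are exactly $\operatorname{vol}(A)$ of them.

**Lemma 2.** *At least $n-d+1$ cells have their apex in $\mathbb NA$.*

*Proof.* The origin lies in $C_1^\circ$ and in no other $C_i^\circ$. By Lemma 1, $R_1=\emptyset$ and $R_i\neq\emptyset$ for $i>1$. In particular $0$ is an apex. We show that each $a_j$ with $j\notin\tau_1$ is also an apex.

Let $a_j\in C_i^\circ$. By (4), its coordinates in the basis $\tau_i$ are nonnegative with sum at most $1$. They are positive on $R_i$.

If $j\notin\tau_i$, all these coordinates are less than $1$, because the columns are distinct. So $a_j$ is an apex. If $j\in\tau_i$, then $i>1$ and $\emptyset\ne R_i\subseteq\{j\}$. So $R_i=\{j\}$, and again $a_j$ is an apex. ∎

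## 4. Contiguity within one cell

Fix $\beta$, and let $K=\mathbb C(y_1,\dots,y_n)$ with new indeterminates $y_j$. Let $P=p+\mathbb N\tau$ be a cell and put $J=P\cap\mathbb NA$. Then $J+\mathbb N\tau\subseteq J$, so $J$ is a translate of the exponent set of a monomial ideal in $d$ variables.

Let $r_P$ be the dimension of the $K$-vector space with generators $e_u$, for $u\in J$, and relations
$$a_j^*(u-\beta)\,e_u+y_j\,e_{u+a_j}=0\qquad(u\in J,\ j\in\tau).\tag{6}$$
For $u\in P$, put
$$\sigma(u)=\{j\in\tau: a_j^*(\beta-u)\notin\mathbb N\},$$
and let $B_P=\sigma(p)$. By definition,
$$\beta\in p+\mathbb N(\tau\setminus B_P)+\mathbb CB_P,\qquad\text{and}\qquad B_P=\emptyset\iff\beta\in P.\tag{7}$$

**Lemma 3.** *The number $r_P$ is at most the number of inclusion-minimal members of $\{\sigma(u):u\in J\}$. In particular $r_P\le W_{d-|B_P|}$, and $r_P\le1$ if $p\in\mathbb NA$.*

*Proof.* Say that a step $u\to u+a_j$, with $u\in J$ and $j\in\tau$, *crosses a wall* if $a_j^*(\beta-u)=0$. By (6) there are two cases.

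* If the step crosses no wall, then $\sigma(u+a_j)=\sigma(u)$, and $e_{u+a_j}$ is $e_u$ times a nonzero scalar.
* If it crosses a wall, then $\sigma(u+a_j)=\sigma(u)\sqcup\{j\}$, and $e_{u+a_j}=0$.

For $u,v\in J$, let $u\vee v$ be their coordinatewise maximum in the basis $\tau$. It can be reached from both $u$ and $v$ by steps inside $J$, and
$$\sigma(u\vee v)=\sigma(u)\cup\sigma(v).$$

Suppose $\sigma(u)=\sigma(v)$. Then neither path crosses a wall, so $e_u$ and $e_v$ span the same subspace.

Suppose $\sigma(v)\subsetneq\sigma(u)$. Then the path from $v$ crosses a wall, so $e_{u\vee v}=0$. The path from $u$ crosses none, so $e_u=0$.

This proves the first assertion. Every $\sigma(u)$ contains $B_P$, so the minimal members give an antichain of subsets of $\tau\setminus B_P$. By Sperner's theorem [Spe], an antichain of subsets of an $m$-element set has at most $W_m$ members. Finally, if $p\in J$, then $B_P$ is the only minimal member. ∎

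## 5. Degeneration to the cells

**Proposition 4.** $\operatorname{rank}M_A(\beta)\le\sum_P r_P$, *where the sum runs over all cells.*

*Proof.* We build a module over a discrete valuation ring whose generic fibre computes the rank. We then bound its special fibre and show that it is finitely generated.

**Step 1: the family.** For $u\in\mathbb NA$, put
$$\delta_j(u)=w_j+\psi(u)-\psi(u+a_j).$$
If $\tau\in\mathcal T$ and $u+a_j\in C_\tau$, then
$$\delta_j(u)=\big(w_j-\ell_\tau(a_j)\big)+\big(\psi(u)-\ell_\tau(u)\big).$$
Both summands are nonnegative integers. Hence $\delta_j(u)\in\mathbb N$, and
$$\text{if }u+a_j\in C_\tau,\text{ then}\qquad \delta_j(u)=0\iff j\in\tau\text{ and }u\in C_\tau.\tag{8}$$

Let $\mathcal O=K[s]_{(s)}$, and let $F$ be the free $\mathcal O$-module with basis $e_u$, $u\in\mathbb NA$. For $\lambda\in(\mathbb C^d)^*$, define an $\mathcal O$-linear endomorphism of $F$ by
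$$\rho_\lambda e_u=\lambda(u-\beta)\,e_u+\sum_j\lambda(a_j)\,y_j\,s^{\delta_j(u)}\,e_{u+a_j}.$$
Put $N=F/\sum_\lambda\rho_\lambda F$.

Embed $\mathbb C(x)$ in $K(s)$ by $x_j\mapsto s^{w_j}y_j$, and set $e_u=s^{\psi(u)}t^u$. Then $\rho_\lambda e_u$ is $s^{\psi(u)}$ times the left side of (3). Therefore
$$\dim_{K(s)}N\otimes_{\mathcal O}K(s)=\operatorname{rank}M_A(\beta).\tag{9}$$

**Step 2: the special fibre.** On $G=F/sF$, we have $\rho_\lambda e_u=\lambda(u-\beta)e_u+\theta_\lambda e_u$, where
$$\theta_\lambda e_u=\sum_{j:\ \delta_j(u)=0}\lambda(a_j)\,y_j\,e_{u+a_j}.$$
Let $G^i\subseteq G$ be spanned by the $e_u$ with $u\notin C_{\tau_1}\cup\dots\cup C_{\tau_i}$. This is a finite decreasing filtration from $G^0=G$ to $0$. By (8), each $G^i$ is stable under all $\theta_\lambda$, and hence under all $\rho_\lambda$.

The quotient $G^{i-1}/G^i$ has basis $e_u$, $u\in\mathbb NA\cap C_i^\circ$. By (8) again, on this quotient
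$$\theta_\lambda e_u=\sum_{j\in\tau_i}\lambda(a_j)\,y_j\,e_{u+a_j}.$$
So the quotient is a direct sum of stable subspaces
$$G_P=\operatorname{span}_K\{e_u:u\in P\cap\mathbb NA\},$$
one for each cell $P$ with basis $\tau_i$. Letting $\lambda$ run through the dual basis of $\tau_i$ gives two facts.

* The space $G_P/\sum_\lambda\rho_\lambda G_P$ is presented by (6), so it has dimension $r_P$.
* The space $G_P/\sum_\lambda\theta_\lambda G_P$ has a basis indexed by the coordinatewise minimal elements of $P\cap\mathbb NA$. It is finite-dimensional by Dickson's lemma.

Taking the quotient by the images of a family of operators is right exact. Hence
$$\dim_KN/sN\le\sum_Pr_P,\qquad \dim_K\Big(G\Big/\sum_\lambda\theta_\lambda G\Big)<\infty.\tag{10}$$

**Step 3: $N$ is finitely generated.** For $u\in C$, put $h(u)=\max_{\tau\in\mathcal T} h_\tau(u)$. By (4), $h=h_\tau$ on $C_\tau$. Thus only finitely many $u\in\mathbb NA$ have $h(u)$ below a given bound. Also $h(u+a_j)\le h(u)+1$ by (4), and equality holds when $\delta_j(u)=0$ by (8).

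Grade $F$ and $G$ by $\deg e_u=h(u)$. Each graded piece $F_\mu$ is free of finite rank. We can write
$$\rho_\lambda=\Theta_\lambda+(\text{terms that raise degree by less than }1),$$
where $\Theta_\lambda$ is homogeneous of degree $1$ and reduces to $\theta_\lambda$ modulo $s$.

By the second part of (10), there is $\mu_0$ such that $G_\mu=\sum_\lambda\theta_\lambda G_{\mu-1}$ for all $\mu>\mu_0$. Nakayama's lemma gives $F_\mu=\sum_\lambda\Theta_\lambda F_{\mu-1}$ for these $\mu$. So for $\mu>\mu_0$, every element of $F_\mu$ is equal in $N$ to a sum of elements of smaller degree. By induction, $N$ is generated by the finitely many $e_u$ with $h(u)\le\mu_0$.

For a finitely generated $\mathcal O$-module, $\dim_{K(s)} N\otimes K(s)\le\dim_K N/sN$. The proposition now follows from (9) and (10). ∎

## 6. The upper bounds

**Theorem A.** By Lemmas 2 and 3, we can select $n-d+1$ cells with $r_P\le 1$. The cells are disjoint, so by (7) at most one cell has $B_P=\emptyset$. That cell has $r_P\le W_d$, and every other cell has $r_P\le W_{d-1}$. Proposition 4 gives
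$$\operatorname{rank}M_A(\beta)\le(n-d+1)+W_{d-1}\big(\operatorname{vol}(A)-(n-d+1)\big)+(W_d-W_{d-1}),$$
which is (1).

Now let $d\ge3$. If $n=d$, then $\operatorname{vol}(A)=1$ and the only cell has apex $0$. So the rank is at most $1$, which is less than $W_{d-1}$. If $n>d$, then (1) gives
$$\operatorname{rank}M_A(\beta)\le W_{d-1}\operatorname{vol}(A)-(3W_{d-1}-W_d-2).$$
The term in parentheses equals $1$ for $d=3$. For $d\ge4$ it is at least $W_{d-1}-2\ge1$. In all cases $\operatorname{rank}M_A(\beta)<W_{d-1}\operatorname{vol}(A)$.

**Theorem B.** If $\beta\notin Z_c$, then (7) shows that $|B_P|\ge d-c$ for every cell. So every cell has $r_P\le W_c$, and $n-d+1$ cells have $r_P\le1$. Proposition 4 gives the stated bound.

**Theorem C.** Since $A$ is homogeneous, we may use any generic $w$. Choose it so that its value on each nonvertex of $\operatorname{conv}(A)$ exceeds all its values on vertices. Then every $\tau\in\mathcal T$ consists of vertices. The linear form equal to $1$ on $A$ is integral on $\mathbb ZA=\mathbb Z^d$, so every column is a primitive vector.

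Say that a cell $P$ with basis $\tau$ *captures* $j$ if $j\in\tau$ and $B_P\subseteq\{j\}$. In that case, by (7), $P$ contains a point $u\in\beta+\mathbb Ca_j$, and hence the half-line $u+\mathbb Na_j$. Since $a_j$ is primitive,
$$\mathbb Z^d\cap(\beta+\mathbb Ca_j)=u+\mathbb Za_j.$$
Any two such half-lines therefore meet. As the cells are disjoint, each vertex is captured by at most one cell. If $o(P)$ is the number of vertices captured by $P$, then $\sum_Po(P)\le f_0$.

We claim that $r_P\le(1+o(P))\,W_{d-2}$. Indeed, by Lemma 3:

* if $|B_P|\ge2$, then $r_P\le W_{d-2}$;
* if $|B_P|=1$, then $o(P)=1$ and $r_P\le W_{d-1}\le2W_{d-2}$;
* if $B_P=\emptyset$, then $o(P)=d\ge3$ and $r_P\le W_d\le4W_{d-2}$.

Put $\nu=f_0-d+1$. Since $f_0\le n$, at least $\nu$ cells have $r_P\le1$. Proposition 4 gives
$$\operatorname{rank}M_A(\beta)\le\nu+W_{d-2}(\operatorname{vol}(A)-\nu)+W_{d-2}f_0,$$
which is (2).

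Andrews' theorem [And] states that a lattice polytope of dimension $m\ge2$ and volume $V$ has $O_m(V^{(m-1)/(m+1)})$ vertices. With $m=d-1$, it gives $f_0=O_d(\operatorname{vol}(A)^{1-2/d})$. This proves the asymptotic estimate.

## 7. Sharpness

### The matrices

Fix $m\ge1$, put $k=\lceil m/2\rceil$, and let $Q\geq 2$. Choose distinct primes $p_T\ge Q$, one for each $(k-1)$-element subset $T$ of $[m]=\{1,\dots,m\}$. Put
$$b=\prod_Tp_T,\qquad c_i=\prod_{T\ni i}p_T\quad(i\in[m]).$$
For $S\subseteq[m]$, let $g_S$ be the greatest common divisor of $b$ and the $c_i$ with $i\in S$. Then $g_S=\prod_{T\supseteq S}p_T$, so
$$g_S=1\ \text{ if }|S|\ge k,\qquad g_S>1\ \text{ if }|S|<k.\tag{11}$$

Consider the $(m+1)\times(2m+1)$ matrix
$$A_{m,Q}=\begin{pmatrix}0&I_m&I_m\\ b&0\ \cdots\ 0&c_1\ \cdots\ c_m\end{pmatrix}.$$
The examples of [BF1] have this shape with all $c_i=1$. The new ingredient is the divisibility pattern (11).

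By (11), the columns generate $\mathbb Z^{m+1}$. The polytope $\Delta_{A_{m,Q}}$ projects onto the standard $m$-simplex. The length of the fibre is an affine function, with values $b,c_1,\dots,c_m$ at the vertices. Hence
$$\operatorname{vol}(A_{m,Q})=b+c_1+\dots+c_m.\tag{12}$$

**Proposition 5.** *For every $\gamma\in\mathbb C$,*
$$\operatorname{rank}M_{A_{m,Q}}(0,\dots,0,\gamma)\ge W_m\,\varphi(b),$$
*where $\varphi$ is Euler's totient function.*

*Proof.* Call the variables $x_0$; $x_1,\dots,x_m$; $x_1',\dots,x_m'$, in the order of the columns. We work on a small polydisc $\Omega$ centred at $x_0=1$, $x_i=0$, $x_i'=1$. We construct one solution on $\Omega$ for each pair $(S,r)$, where $S\subseteq[m]$ has $k$ elements and $r\in(\mathbb Z/b)^\times$.

**Construction.** Put $f_\alpha=x_0^\alpha/\Gamma(\alpha+1)$, so that $\partial_0f_\alpha=f_{\alpha-1}$ for all $\alpha\in\mathbb C$.

Let $H=\sum_{l}H_l\,z^l$ be holomorphic in the $x_i,x_i'$ with $i\ge1$, and in an auxiliary variable $z$ near the closed unit disc, except for a possible pole at $z=0$. Define
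$$L_r(H)=\sum_{l\equiv r\ (\mathrm{mod}\ b)}H_l\;f_{(\gamma+l)/b}.$$
By Cauchy's estimates and Stirling's formula, this series converges locally uniformly on $\Omega$. The map $L_r$ commutes with $\partial_i$ and $\partial_i'$ for $i\ge1$, and
$$\partial_0L_r(H)=L_r(z^{-b}H).$$
Set
$$H_S=\prod_{i\in S}\log(x_i'+z^{c_i}x_i),\qquad\Phi_{S,r}=L_r(H_S).$$

**Toric equations.** We have $\partial_i'H_S=z^{-c_i}\partial_iH_S$ for every $i\in[m]$. Therefore
$$\partial_0^{v_0}\prod_i\partial_i^{v_i}(\partial_i')^{v_i'}\,\Phi_{S,r}=L_r\Big(z^{-bv_0-\sum_ic_iv_i'}\prod_i\partial_i^{v_i+v_i'}H_S\Big).$$
The right side depends only on the numbers $v_i+v_i'$ and $bv_0+\sum_ic_iv_i'$. These are the entries of the image of the exponent vector under $A_{m,Q}$. So the toric ideal annihilates $\Phi_{S,r}$.

**Euler equations.** Expand
$$H_S=\sum_{U\subseteq S}\ \prod_{i\in S\setminus U}\log x_i'\ \prod_{i\in U}\log\Big(1+z^{c_i}\frac{x_i}{x_i'}\Big).$$
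The term indexed by $U$ involves only powers $z^l$ with $g_U\mid l$. If $U\ne S$, then $g_U$ is a divisor of $b$ greater than $1$, by (11). Since $r$ is a unit modulo $b$, the map $L_r$ kills that term. Writing $c\cdot\kappa=\sum_{i\in S}c_i\kappa_i$, we obtain
$$\Phi_{S,r}=\sum_{\substack{\kappa\in\mathbb Z_{>0}^S\\ c\cdot\kappa\equiv r\ (\mathrm{mod}\ b)}}f_{(\gamma+c\cdot\kappa)/b}\ \prod_{i\in S}\frac{(-1)^{\kappa_i-1}}{\kappa_i}\Big(\frac{x_i}{x_i'}\Big)^{\kappa_i}.\tag{13}$$
Each term is killed by $x_i\partial_i+x_i'\partial_i'$ for all $i\in[m]$. The operator $bx_0\partial_0+\sum_ic_ix_i'\partial_i'$ multiplies each term by $(\gamma+c\cdot\kappa)-c\cdot\kappa=\gamma$. So $\Phi_{S,r}$ is a solution.

**Independence.** View (13) as a power series in $x_1,\dots,x_m$. An exponent $\kappa$ occurring in it determines both $S$, as its support, and $r$, as the class of $c\cdot\kappa$. So distinct pairs $(S,r)$ give series with disjoint sets of monomials.

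Each series is nonzero. Indeed, since $g_S=1$, the congruence in (13) has arbitrarily large solutions $\kappa$, and for these $f_{(\gamma+c\cdot\kappa)/b}\neq0$.

We have found $\binom mk\varphi(b)=W_m\varphi(b)$ linearly independent solutions on $\Omega$. They remain independent near a generic point of $\Omega$. ∎

### Completion of the proofs

For each $i$ there is a set $T$ not containing $i$, so $c_i\le b/Q$. By (12) and Proposition 5, for every $\gamma$,
$$\frac{\operatorname{rank}M_{A_{m,Q}}(0,\dots,0,\gamma)}{\operatorname{vol}(A_{m,Q})}\ \ge\ W_m\,\frac{(1-1/Q)^{\binom m{k-1}}}{1+m/Q}.\tag{14}$$
The right side tends to $W_m$ as $Q\to\infty$.

**Theorem A.** Take $m=d-1$ and $\gamma=0$ in (14). Together with §6, this proves the theorem. ∎

**Theorem B.** Take $m=c$, and let $A$ be the block diagonal matrix with blocks $A_{c,Q}$ and $I_{d-c-1}$. Its volume is that of $A_{c,Q}$. Multiplying the solutions (13) by complex powers of the new variables gives solutions for every $\beta$ with $\beta_1=\dots=\beta_c=0$. So the bound (14) holds on this subspace of codimension $c$. ∎

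**Theorem C.** Let $A^h$ be obtained from $A$ by adding a zero column and then a row of ones. It is homogeneous, and $\operatorname{vol}(A^h)=\operatorname{vol}(A)$. By [BFM, Thm. 6.1], for each $\beta$ and generic $\beta_0\in\mathbb C$,
$$\operatorname{rank}M_{A^h}(\beta_0,\beta)=\operatorname{rank}M_A(\beta).$$
Apply this to $A=A_{d-2,Q}$ and let $Q\to\infty$. We obtain homogeneous matrices with $d$ rows whose volumes tend to infinity. By (14), their ratios have lower limit at least $W_{d-2}$. ∎

**Example.** Take $m=4$ and the primes $7,11,13,17$. Then $(c_1,\dots,c_4)=(7,11,13,17)$ and $b=17017$. The resulting $5\times9$ matrix has volume $17065$, and its rank at $\beta=0$ is at least
$$6\,\varphi(17017)=69120>4\cdot17065.$$
So the inequality $\operatorname{rank}<(d-1)\operatorname{vol}$, proved in [BF1] for simple parameters and in [BF2] for $d=3$, fails for $d=5$. By Theorem A, it holds for all parameters when $d=4$.

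## References

[Ado] A. Adolphson, *Hypergeometric functions and rings generated by monomials*, Duke Math. J. 73 (1994), 269–290.

[And] G. E. Andrews, *A lower bound for the volume of strictly convex bodies with many boundary lattice points*, Trans. Amer. Math. Soc. 106 (1963), 270–279.

[Ber] C. Berkesch, *The rank of a hypergeometric system*, Compos. Math. 147 (2011), 284–318.

[BF1] C. Berkesch and M.-C. Fernández-Fernández, *On the rank of an A-hypergeometric D-module versus the normalized volume of A*, arXiv:1907.08669.

[BF2] C. Berkesch and M.-C. Fernández-Fernández, *A sharp bound for hypergeometric rank in dimension three*, arXiv:2301.04569.

[BFM] C. Berkesch, J. Forsgård and L. F. Matusevich, *On the parametric behavior of A-hypergeometric series*, arXiv:1603.08954.

[CDD] E. Cattani, C. D'Andrea and A. Dickenstein, *The A-hypergeometric system associated with a monomial curve*, Duke Math. J. 99 (1999), 179–207.

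[Fer] M.-C. Fernández-Fernández, *Exponential growth of rank jumps for A-hypergeometric systems*, Rev. Mat. Iberoam. 29 (2013), 1397–1404.

[GKZ] I. M. Gel'fand, A. V. Zelevinsky and M. M. Kapranov, *Hypergeometric functions and toric varieties*, Funktsional. Anal. i Prilozhen. 23 (1989), no. 2, 12–26.

[MMW] L. F. Matusevich, E. Miller and U. Walther, *Homological methods for hypergeometric families*, J. Amer. Math. Soc. 18 (2005), 919–941.

[MW] L. F. Matusevich and U. Walther, *Arbitrary rank jumps for A-hypergeometric systems through Laurent polynomials*, arXiv:math/0404183.

[Spe] E. Sperner, *Ein Satz über Untermengen einer endlichen Menge*, Math. Z. 27 (1928), 544–548.

[SST] M. Saito, B. Sturmfels and N. Takayama, *Gröbner Deformations of Hypergeometric Differential Equations*, Springer, 2000.

[SW] M. Schulze and U. Walther, *Hypergeometric D-modules and twisted Gauß–Manin systems*, J. Algebra 322 (2009), 3392–3409.
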